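\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tlog}{\overline{T_{\PP^3}}^{\,*}}

\begin{document}

\title{Differential equations on hypersurfaces of $\PP^4$\\
from B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rousseau showed that a smooth hypersurface of degree $d\geq 97$ in $\PP^4$
carries an invariant jet differential of order $3$ vanishing on an ample
divisor. He proved the logarithmic analogue for smooth surfaces of degree
$d\geq 92$ in $\PP^3$. We give a short proof of both results, valid for
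$d\geq 90$. It works on the affine cone and rests on one application of
B\'ezout's theorem to five polynomials in five variables.

\begin{center}\textbf{R\'esum\'e}\end{center}

Nous donnons une preuve courte, valable d\`es le degr\'e $90$, des
th\'eor\`emes de Rousseau sur l'existence de diff\'erentielles de jets
invariantes d'ordre $3$ en dimension $3$. Elle se place sur le c\^one affine
et repose sur le th\'eor\`eme de B\'ezout.

\medskip
\noindent\textit{MSC}: 32Q45, 14J70.\\
\textit{Keywords}: entire curves; jet differentials; projective hypersurfaces.
\end{abstract}

\section{Introduction}

Kobayashi's conjecture \cite{Ko} predicts that a general projective
hypersurface of large degree, and also its complement, is hyperbolic. A
classical way to approach it is to construct sections of Demailly's bundles
$E_{k,m}T_X^*$ that vanish on an ample divisor, because each such section is a
differential equation for all entire curves in $X$ \cite{GG,De97}. For
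surfaces in $\PP^3$, equations of order $2$ exist from degree $15$ on
\cite{De97}. They underlie the hyperbolicity theorem of Demailly and El Goul
\cite{DEG} and its recent improvements \cite{HHMX,CHLX}. Rousseau \cite{Ro}
found that order $2$ no longer suffices in dimension $3$:

\begin{theorem}\label{thm1}
If $X\subset\PP^4$ is a smooth hypersurface, then $H^0(X,E_{2,m}T_X^*)=0$ for
every $m\geq1$.
\end{theorem}

His main theorem is that order $3$ does suffice when $d\geq97$. The purpose of
this paper is to give an elementary proof of it, which also lowers the degree
slightly.

\begin{theorem}\label{thm2}
Let $X\subset\PP^4$ be a smooth hypersurface of degree $d\geq90$ and $A$ an
ample line bundle on $X$. For all sufficiently large $m$,
\[
H^0(X,E_{3,m}T_X^*\otimes A^{-1})\neq0,
\]
and $P(f)\equiv0$ for every section $P$ of this bundle and every entire curve
$f:\CC\to X$.
\end{theorem}

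The logarithmic version, obtained in \cite{Ro} for $d\geq92$ by a second
computation, is here a consequence of the compact one.

\begin{theorem}\label{thm3}
Let $X\subset\PP^3$ be a smooth surface of degree $d\geq90$ and $A$ an ample
line bundle on $\PP^3$. For all sufficiently large $m$,
\[
H^0(\PP^3,E_{3,m}\Tlog\otimes A^{-1})\neq0,
\]
and $P(f)\equiv0$ for every section $P$ of this bundle and every entire curve
$f:\CC\to\PP^3\setminus X$.
\end{theorem}

The proof in \cite{Ro} decomposes the graded bundle of $E_{3,m}T_X^*$ into
Schur bundles, computes its Euler characteristic and bounds its second
cohomology group, with the help of a computer. Diverio \cite{Di08,Di09}
simplified this considerably by applying the bigness criterion of Siu and
Trapani \cite{Siu93,Tr} on the Demailly--Semple tower. His bounds, $82$ and
$75$, are better than ours. His proof needs the tower, the nefness of certain
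weighted line bundles on it, and a machine computation in the cohomology ring
of a ninefold. Cadorel \cite{Ca} applies the same criterion to
Green--Griffiths jets, using Segre classes of weighted projective bundles. Siu
\cite[\S3]{Siu15} constructs jet differentials in large degree by solving a
linear system with more unknowns than equations. Merker \cite{Me} and Demailly
\cite{De11} reach every hypersurface of general type, but with jets of high
order.

Here is the whole argument for Theorem \ref{thm2}. The $3$-jets of the affine
cone over $X$ define a complete intersection of dimension $15$ and degree
$d^4$ in $\PP^{19}$. A general form $G$ of degree $\ell+1$ on $\PP^4$ cuts out
a divisor of degree $(\ell+1)d^4$ on it. Almost all of this degree is carried
by the jets based at the vertex of the cone, which are irrelevant to $X$. By
B\'ezout's theorem, what remains has degree less than $6(\ell+1)d^3$. So when
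$d\geq15\cdot6$ and $\ell$ is large, some form $B$ of degree $\ell$ vanishes on
the remainder without vanishing on all jets. Then $B/G$ is regular away from
the vertex and has degree $-1$. Among such functions, one of least weight is
automatically an invariant jet differential with values in $\OO_X(-1)$. The
proof uses no jet tower, characteristic class, nefness statement, higher
cohomology or computer.

Several ingredients are borrowed. Comparing a Hilbert function with the number
of conditions imposed by a divisor is the idea of Siu's proof of the bigness
criterion \cite{Siu93}, \cite[Theorem 2.2.15]{La}. Jet differentials are
obtained as quotients of polynomials in \cite{Siu15}, and are described in
homogeneous coordinates by Etesse \cite{Et}. Jets of affine cones appear, for
another purpose, in \cite{DGG}. The dimension argument of Lemma \ref{cone} is
Musta\c{t}\u{a}'s \cite{Mu}. The least weight argument is the usual way to find
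a fixed vector of a unipotent group, and the cyclic cover of Section 5 is
classical. The step that I have not found in the literature is to make the
count in the standard grading of the jets of the cone, where it reduces to a
multiplicity at the vertex (Proposition \ref{degree}).

\section{Preliminaries}

\subsection{Bundles of jet differentials}

Let $X$ be a complex manifold. A local section of $E_{k,m}T_X^*$ is a function
$P(f)$ of the $k$-jet of a germ $f:(\CC,0)\to X$ with two properties. In local
coordinates it is a polynomial in $f'(0),\dots,f^{(k)}(0)$ whose coefficients
are holomorphic in $f(0)$. Moreover
\[
P(f\circ\varphi)=\varphi'(0)^mP(f)
\]
for every germ $\varphi$ of biholomorphism of $(\CC,0)$. Sections can be
multiplied, and their weights $m$ add. On a connected manifold a product of
nonzero sections is nonzero. A holomorphic $1$-form is a section of weight $1$.

As in \cite{Ro}, the assertions about entire curves come from the fundamental
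vanishing theorem. It plays no part in the construction of sections.

\begin{theorem}[\cite{GG,De97}]\label{fund}
Let $X$ be a projective manifold, $A$ an ample line bundle and
$P\in H^0(X,E_{k,m}T_X^*\otimes A^{-1})$. Then $P(f)\equiv0$ for every entire
curve $f:\CC\to X$.
\end{theorem}

\subsection{Degrees and Hilbert functions}

We use B\'ezout's theorem in the following form.

\begin{theorem}[{\cite[\S12.3 and Corollary 12.4]{Fu}}]\label{bezout}
Let $p_1,\dots,p_n$ be polynomials on $\CC^n$ whose set of common zeros is
finite and nonempty. The sum of the intersection multiplicities at these zeros
is at most $\prod\deg p_i$. The multiplicity at a common zero $x$ is at least
$\prod\operatorname{ord}_xp_i$.
\end{theorem}

The degree of an irreducible algebraic cone $Z\subset\CC^N$ is that of its
projectivization. It is also the number of points in which $Z$ meets a general
affine subspace of complementary dimension. The next bound is classical
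\cite{Ch}; we include a proof.

\begin{lemma}\label{hilbert}
Let $Z\subset\CC^N$ be an irreducible cone of dimension $r+1$ and degree
$\delta$. The restrictions to $Z$ of the forms of degree $\ell$ make up a
space of dimension at most $\delta\binom{\ell+r}{r}$.
\end{lemma}

\begin{proof}
A general linear projection $Z\to\CC^{r+1}$ is finite of degree $\delta$. Near
a general point $y$ it has $\delta$ holomorphic inverse branches $\sigma_i$.
Let $H\subset\CC^{r+1}$ be an affine hyperplane containing $y$ but not $0$.
For a form $B$ of degree $\ell$, require that each $B\circ\sigma_i|_H$ vanish
to order at least $\ell+1$ at $y$. This imposes $\delta\binom{\ell+r}{r}$
linear conditions.

The norm $\prod_iB\circ\sigma_i$ is a form of degree $\delta\ell$ on
$\CC^{r+1}$. If the conditions hold, its restriction to $H$ vanishes to order
at least $\delta(\ell+1)$ at $y$, so the norm is zero. Then $B$ vanishes on an
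open subset of $Z$, hence on $Z$.
\end{proof}

\subsection{The logarithmic case}

Let $X\subset\PP^3$ be a smooth surface. Away from $X$, the bundle
$E_{k,m}\Tlog$ of Dethloff and Lu \cite{DL} is $E_{k,m}T^*_{\PP^3}$. Near a
point of $X$, take coordinates $(s,y_1,y_2)$ with $X=\{s=0\}$. The local
sections are the polynomials in the derivatives of orders $1,\dots,k$ of
$\log s,y_1,y_2$, with coefficients holomorphic in $(s,y_1,y_2)$, that obey
the same reparametrization rule. Theorem \ref{fund} holds for sections of
$E_{k,m}\Tlog\otimes A^{-1}$ and entire curves in $\PP^3\setminus X$ \cite{DL}.

\section{Study of the affine cone}

Let $X\subset\PP^4$ be a smooth hypersurface of degree $d$ with equation
$F=0$, and let $\widehat X=\{F=0\}\subset\CC^5\setminus\{0\}$ be the punctured
cone over it. We write a $k$-jet in $\CC^5$ as
\[
z(t)=z_0+z_1t+\dots+z_kt^k,\qquad z_j\in\CC^5,
\]
and expand
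\[
F(z(t))\equiv F_0+F_1t+\dots+F_kt^k\pmod{t^{k+1}}.
\]
Each $F_j$ is a form of degree $d$ in $(z_0,\dots,z_j)$. At most $j$ of the
$d$ factors in a monomial of $F_j$ come from $z_1,\dots,z_j$. Therefore
\begin{equation}\label{order}
\text{every monomial of $F_j$ has degree at least $d-j$ in $z_0$.}
\end{equation}
Consider the scheme $Y_k$ and its open subset $U_k$ given by
\[
Y_k=\{F_0=\dots=F_k=0\}\subset\CC^{5k+5},\qquad U_k=Y_k\cap\{z_0\neq0\}.
\]
Since $\widehat X$ is smooth, $U_k$ is the space of $k$-jets of holomorphic
curves in $\widehat X$.

\begin{lemma}\label{cone}
The map $U_k\to\widehat X$, $z\mapsto z_0$, is a locally trivial fibration
with fibre $\CC^{4k}$. For $k\leq3$, $Y_k$ is a reduced and irreducible
complete intersection of dimension $4k+4$. For $k\leq2$ it is normal.
\end{lemma}

\begin{proof}
For $j\geq1$, $F_j$ is the sum of $dF_{z_0}(z_j)$ and a polynomial in
$z_0,\dots,z_{j-1}$. Where the $i$-th partial derivative of $F$ is nonzero at
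$z_0$, we can thus solve the equations successively for the $i$-th coordinates
of $z_1,\dots,z_k$. This proves the first assertion. In particular $U_k$ is
smooth and irreducible of dimension $4k+4$.

Every component of $Y_k$ has dimension at least $4k+4$, whereas $\{z_0=0\}$
has dimension $5k$. For $k\leq3$ it follows that $U_k$ is dense in $Y_k$, with
complement of codimension at least $4-k$. So $Y_k$ is an irreducible complete
intersection. A complete intersection is Cohen--Macaulay. It is therefore
reduced if it is generically smooth, and normal if it is smooth in codimension
one \cite[II.8.23]{Ha}.
\end{proof}

\subsection{Jets of order 1 and 2}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $P\in H^0(X,E_{2,m}T_X^*)$. Projecting jets from $\widehat X$ to $X$ turns
$P$ into a regular function $Q$ on $U_2$, with $Q(az)=Q(z)$ for $a\in\CC^*$.
As $Y_2$ is normal and $Y_2\setminus U_2$ has codimension at least $2$, $Q$
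extends to $Y_2$. Letting $a\to0$ shows that $Q$ is constant. It vanishes on
constant jets because $m\geq1$. Hence $Q=0$, and $P=0$ since every germ of
curve in $X$ lifts to $\widehat X$.
\end{proof}

This includes order $1$, since $E_{1,m}T_X^*\subset E_{2,m}T_X^*$.

\subsection{A first result on jets of order 3}

From now on we write $Y=Y_3\subset\CC^{20}$ and $U=U_3$. When $d\geq4$, the
locus $\{z_0=0\}$ is a divisor in $Y$, so a regular function $Q$ on $U$ may
have a pole along it. We say that $Q$ has \emph{degree} $e$ if
$Q(az)=a^eQ(z)$, and \emph{weight} $m$ if $Q(z(at))=a^mQ(z(t))$, for all
$a\in\CC^*$. The coordinates of $z_j$ have degree $1$ and weight $j$.

\begin{proposition}\label{descent}
If $U$ carries a nonzero regular function of degree $-1$, then
$H^0(X,E_{3,m}T_X^*\otimes\OO_X(-1))\neq0$ for some $m\geq1$.
\end{proposition}

\begin{proof}
If $Q$ is regular of degree $-1$, then $Q(z(at))$ is a regular function of
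$(z,a)\in U\times\CC$, hence a polynomial in $a$. Its coefficients decompose
$Q$ as a finite sum of regular functions of degree $-1$ and of weights
$0,1,2,\dots$. We may therefore choose $Q\neq0$ of degree $-1$ and weight $m$,
with $m\geq0$ as small as possible.

Let $u(t)=1+O(t)$ and $\varphi(t)=t+O(t^2)$. The linear substitution
$z\mapsto u\cdot(z\circ\varphi)$ preserves $U$. It fixes $z_0$ and adds to
$z_j$ a combination of $z_0,\dots,z_{j-1}$. On the affine open set where a
coordinate $x$ of $z_0$ is nonzero, we can write $Q=p/x^r$ with $p$ a
polynomial of weight $m$. The substitution changes $p$ only by terms of lower
weight. Thus $Q(u\cdot(z\circ\varphi))-Q(z)$ is a regular function of degree
$-1$ on $U$ whose components all have weight less than $m$. By minimality it
is zero. Combining this with the degree and the weight of $Q$, we get
\begin{equation}\label{inv}
Q(u\cdot(z\circ\varphi))=u(0)^{-1}\varphi'(0)^m\,Q(z)
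\end{equation}
for every germ $u$ with $u(0)\neq0$ and every reparametrization $\varphi$.

Given a germ $f:(\CC,0)\to X$, choose a lift $z$ to $\widehat X$ and set
\[
P(f)=Q(z)\,z(0)\in\OO_X(-1)_{f(0)}\subset\CC^5.
\]
By \eqref{inv}, this does not depend on the lift, and
$P(f\circ\varphi)=\varphi'(0)^mP(f)$. Lifting by a local holomorphic section
of $\widehat X\to X$ shows that $P$ is polynomial in the derivatives of $f$,
with holomorphic coefficients. So $P$ is a section of
$E_{3,m}T_X^*\otimes\OO_X(-1)$, and it is nonzero because $Q$ is. Finally
$m\geq1$, since $H^0(X,\OO_X(-1))=0$.
\end{proof}

\section{Jets of order 3 in dimension 3}

It remains to produce the function.

\begin{theorem}\label{function}
If $d\geq90$, then $U$ carries a nonzero regular function of degree $-1$.
\end{theorem}

Let $\ell\geq1$. By Bertini's theorem there is a form $G$ of degree $\ell+1$
on $\CC^5$ that cuts out a smooth irreducible surface on $X$, with
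multiplicity one. We regard $G=G(z_0)$ as a function on $\CC^{20}$. By the
first assertion of Lemma \ref{cone}, $G$ is a reduced equation of a smooth
irreducible divisor $Z^\circ\subset U$. The closure $Z$ of $Z^\circ$ in
$\CC^{20}$ is an irreducible cone of dimension $15$. We first bound its
degree.

\begin{proposition}\label{degree}
For $d\geq4$ we have $\deg Z\leq(\ell+1)\,c$, where
\[
c=d^4-d(d-1)(d-2)(d-3)=6d^3-11d^2+6d<6d^3.
\]
\end{proposition}

\begin{proof}
Let $\Lambda\subset\CC^{20}$ be a general affine subspace of dimension $5$. It
meets $Z$ in $\deg Z$ points. These all lie in $Z^\circ$, because
$\dim(Z\setminus Z^\circ)\leq14$. Moreover $\Lambda$ projects isomorphically
onto the first factor $\CC^5$, so on $\Lambda$ the vectors $z_1,z_2,z_3$ are
affine functions of $z_0$.

The restrictions of $G,F_0,F_1,F_2,F_3$ to $\Lambda$ are thus five polynomials
in $z_0\in\CC^5$. By \eqref{order}, they satisfy the following bounds.
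\[
\begin{array}{l|ccccc}
 & G & F_0 & F_1 & F_2 & F_3\\ \hline
\text{degree at most} & \ell+1 & d & d & d & d\\
\text{order at $z_0=0$ at least} & \ell+1 & d & d-1 & d-2 & d-3
\end{array}
\]
Their common zeros are the point $z_0=0$ and the $\deg Z$ points of
$\Lambda\cap Z^\circ$. Theorem \ref{bezout} gives
\[
\deg Z+(\ell+1)\,d(d-1)(d-2)(d-3)\leq(\ell+1)\,d^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{function}]
Let $\CC[Y]_\ell$ and $\CC[Z]_\ell$ be the spaces of restrictions to $Y$ and
$Z$ of the forms of degree $\ell$ on $\CC^{20}$. By Lemma \ref{cone}, the
Hilbert series of $Y$ is $(1-T^d)^4/(1-T)^{20}$, so
\[
\dim\CC[Y]_\ell=d^4\,\frac{\ell^{15}}{15!}+O(\ell^{14}).
\]
By Lemma \ref{hilbert} and Proposition \ref{degree},
\[
\dim\CC[Z]_\ell\leq c\,(\ell+1)\binom{\ell+14}{14}
=15c\,\frac{\ell^{15}}{15!}+O(\ell^{14}).
\]
The implied constants depend only on $d$. For $d\geq90$ we have
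\[
15c<90d^3\leq d^4.
\]
Hence, for large $\ell$, some nonzero $B\in\CC[Y]_\ell$ vanishes on $Z$. Since
$G$ is a reduced equation of $Z^\circ$ in the smooth variety $U$, the quotient
$B/G$ is regular on $U$. It is nonzero because $U$ is dense in $Y$, and its
degree is $\ell-(\ell+1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Theorem \ref{function} and Proposition \ref{descent} give a nonzero section
$P_0$ of $E_{3,m_0}T_X^*\otimes\OO_X(-1)$ for some $m_0\geq1$. In homogeneous
coordinates $x_0,\dots,x_4$, the form $\omega=x_0\,dx_1-x_1\,dx_0$ is a
nonzero section of $T_X^*\otimes\OO_X(2)$. Write $m=qm_0+r$ with
$0\leq r<m_0$. For all large $m$, the line bundle $\OO_X(q-2r)\otimes A^{-1}$
has a nonzero section $\sigma$, and then
\[
0\neq\sigma\,\omega^rP_0^{\,q}\in H^0(X,E_{3,m}T_X^*\otimes A^{-1}).
\]
The assertion on entire curves is Theorem \ref{fund}.
\end{proof}

\section{The logarithmic case}

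Let now $X=\{F=0\}\subset\PP^3$ be a smooth surface of degree $d$. Then
\[
X'=\{x_4^d=F(x_0,\dots,x_3)\}\subset\PP^4
\]
is a smooth hypersurface of degree $d$. Forgetting $x_4$ defines a cyclic
cover $\pi:X'\to\PP^3$ of degree $d$, branched along $X$, with
$\pi^*\OO_{\PP^3}(1)=\OO_{X'}(1)$.

\begin{proposition}\label{norm}
If $E_{3,m}T_{X'}^*\otimes\OO_{X'}(-1)$ has a nonzero global section, then so
does $E_{3,dm}\Tlog\otimes\OO_{\PP^3}(-d)$.
\end{proposition}

\begin{proof}
Let $P$ be such a section. A germ $f:(\CC,0)\to\PP^3\setminus X$ has $d$ lifts
$f_1,\dots,f_d$ to $X'$. Set
\[
N(f)=P(f_1)\cdots P(f_d)\in\OO_{\PP^3}(-d)_{f(0)}.
\]
This is an invariant jet differential of weight $dm$ on $\PP^3\setminus X$. It
is nonzero because $P$ does not vanish identically on any nonempty open subset
of the connected manifold $X'$.

Near a point of $X$, trivialize $\OO_{\PP^3}(1)$. Choose coordinates
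$(s,y)=(s,y_1,y_2)$ on $\PP^3$ and $(w,y)$ on $X'$ in which $\pi$ is given by
$s=w^d$. We have $w'=\frac1d\,w\,(\log s)'$. By induction, $w^{(j)}$ is $w$
times a polynomial in $(\log s)',\dots,(\log s)^{(j)}$. Hence
$P=\sum_\alpha a_\alpha(w,y)M_\alpha$, where the $a_\alpha$ are holomorphic
and the $M_\alpha$ are monomials in the derivatives of $\log s,y_1,y_2$.
Consequently
\[
N=\prod_{\zeta^d=1}\ \sum_\alpha a_\alpha(\zeta w,y)\,M_\alpha .
\]
The coefficients of this product are holomorphic in $(w,y)$ and invariant
under $w\mapsto\zeta w$. They are therefore holomorphic in $(s,y)$, so $N$
extends across $X$ as a logarithmic jet differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Theorem \ref{thm2} to $X'$ and $\OO_{X'}(1)$, and then Proposition
\ref{norm}. We obtain a nonzero section $N$ of
$E_{3,m_1}\Tlog\otimes\OO_{\PP^3}(-d)$ for some $m_1\geq1$. Write $m=qm_1+r$
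with $0\leq r<m_1$, and let $\omega=x_0\,dx_1-x_1\,dx_0$. For all large $m$
there is a nonzero section $\sigma$ of $\OO_{\PP^3}(qd-2r)\otimes A^{-1}$, and
$\sigma\,\omega^rN^q$ is the required section. The assertion on entire curves
is the logarithmic form of Theorem \ref{fund}.
\end{proof}

\begin{remark}
For jets of order $n$ on a smooth hypersurface of $\PP^{n+1}$, $n\geq2$, only
the numbers change. The cone $Y$ has dimension $(n+1)^2$, and $\{z_0=0\}$ has
dimension $n(n+2)$, which is one less. The factor $15$ becomes $n(n+2)$, and
$c$ becomes
\[
d^{n+1}-d(d-1)\cdots(d-n)<\tfrac12n(n+1)\,d^n.
\]
So Theorems \ref{thm2} and \ref{thm3} hold in dimension $n$, with jets of
order $n$, for $d\geq\frac12n^2(n+1)(n+2)$.
\end{remark}

\end{document}
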